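\documentclass[10pt, oneside, a4paper]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{geometry}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\Leb}{Leb}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\RR}{\mathbb{R}}

\begin{document}

\title{What Does Valid Heteroskedasticity Robust Inference Cost?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, with the exact asymptotic constant, how short a confidence set for a regression coefficient can be under homoskedasticity if it has to be valid in finite samples under heteroskedasticity of unknown form. The result holds for Gaussian errors and arbitrary $n\times k$ designs with $n-k\gg\log n$, and the answer is the value of a convex program. It yields a necessary and sufficient condition for valid tests to match the power of the classical $t$-test. The worst-case cost of validity jumps when the maximal leverage reaches $1/2$. For Gaussian random designs there is no cost if and only if $n-k\gg\sqrt n$. We also construct a wild bootstrap test that never overrejects, for any design and any independent symmetric errors, and that attains the same bound under somewhat stronger conditions which still allow $k/n\to1$.
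\end{abstract}

\section{Introduction}

Inference on a regression coefficient is routinely based on the heteroskedasticity robust standard errors of \cite{E67} and \cite{W80}, on their modifications in \cite{MW85}, or on the wild bootstrap (\cite{Wu86}, \cite{DF08}). These methods are meant to keep the nominal level whatever the error variances are, and to be about as powerful as the classical $t$-test when the variances happen to be equal. The first aim can be missed badly. \cite{PPBoot} show that a wild bootstrap-based test has size one as soon as the nominal level exceeds a computable threshold, and none of the $960$ variants they examine is reliable throughout their study. This raises the question whether \emph{any} procedure meets both aims and, where none does, how much has to be given up.

One strand of the literature secures validity in finite samples. For Gaussian errors, \cite{BS05} and \cite{IM16} do so in one- and two-sample problems. \cite{PPValid, PPNec} characterize when the usual statistics admit size-controlling critical values, which are then found numerically. \cite{Ha25} shows that the jackknife $t$-statistic can be paired with Cauchy critical values. Randomization tests with finite-sample guarantees have been developed by \cite{LB21}, \cite{Gu24}, \cite{WWW25}, and \cite{Po26}, mainly for exchangeable errors. \cite{Hal26} applies Pouliot's construction to symmetric heteroskedastic errors in fixed-effect models and computes the efficiency it retains. These randomization tests remove transformed copies of the nuisance regressors, which for unstructured designs requires the number $k$ of regressors to stay below about half the sample size $n$.

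A second strand allows many regressors and settles for asymptotic validity. \cite{CJN18} prove consistency of an unbiased variance estimator of the type introduced by \cite{HRK69}, provided the maximal leverage stays below $1/2$. \cite{DSYZ} show that this estimator exists generically if and only if $(n-k)(n-k+1)/2\ge n$, and that it is well conditioned for random designs with $\limsup k/n<1/2$. The estimators of \cite{KSS20} and \cite{Jo22} tolerate higher leverage, but their precision depends on the size of the regression function. We know of no result in either strand that identifies, for general designs, the best performance compatible with validity.

The present paper gives such a result for a single linear restriction. The cost of validity is governed by a number $V(\omega)$ that is computed from the design by convex programming, and that has to be compared with the variance $V_0$ of the least-squares estimator under unit error variances. Our findings are as follows.

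\begin{enumerate}
\item For Gaussian errors and any designs with $(n-k)/\log n\to\infty$, the best valid confidence set behaves under homoskedasticity as if $V_0$ had been replaced by $V(\omega)$, with $\omega$ diverging arbitrarily slowly (Theorem \ref{thm:length}). The lower bound covers all procedures, and the upper bound is attained by an explicit interval.
\item For such designs, tests that are valid at every sample size can have the local power of the classical $t$-test if and only if $V(1)/V_0\to1$ (Theorem \ref{thm:tests}).
\item There is a wild bootstrap test whose size is at most $\alpha$ for every design and all independent symmetric errors, without moment conditions. It loses no power relative to least squares with \emph{known} variances under two conditions on the design (Theorem \ref{thm:boot}). Up to logarithmic factors, both are necessary if this is to be possible at all levels.
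\item Suppose no observation dominates the least-squares estimator and the maximal leverage tends to $h<1$. The worst-case limit of $V(\omega)/V_0$ is then $1$ for $h<1/2$ and $1/(1-h)$ for $h\ge1/2$ (Theorem \ref{thm:lev}). The constant $1/2$ in \cite{CJN18} is thus a feature of the problem and not only of their estimator.
\item Typical designs are far more benign. For Gaussian regressors, validity costs nothing if and only if $(n-k)^2/n\to\infty$. If $n-k=n^{\gamma}$ with $0<\gamma<1/2$, confidence intervals are lengthened by the factor $\sqrt{2(1-2\gamma)\log n}$ (Theorem \ref{thm:random}).
\end{enumerate}

The procedures we construct serve to establish what is attainable. Their constants are not tuned, and we do not claim that they are powerful in small samples.

\section{Framework}\label{sec:frame}

We observe $\Y=X\beta+\U$, where $X$ is a nonstochastic $n\times k$ matrix of rank $k$ with $1\le k<n$, and $\beta\in\RR^k$ is unrestricted. The parameter of interest is $R\beta$ for a nonzero $1\times k$ vector $R$. The null hypothesis is $R\beta=r$, and we put $\mathfrak M_0=\{X\beta:R\beta=r\}$. Two models for $\U$ are considered.

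In the \emph{Gaussian model}, $\U\sim N(0,\Sigma)$, where $\Sigma$ is an arbitrary diagonal matrix with positive diagonal. We write $P_{\mu,\Sigma}$ for $N(\mu,\Sigma)$, and $E_{\mu,\Sigma}$ for the corresponding expectation. In the larger \emph{symmetric model} we only assume that $\diag(\xi)\U$ has the same distribution as $\U$ for every $\xi\in\{-1,1\}^n$. This covers all independent errors that are symmetric about zero.

Fix $\alpha\in(0,1)$ and let $z=\Phi^{-1}(1-\alpha/2)$, where $\Phi$ is the standard normal distribution function. A test is \emph{valid} in a model if all its null rejection probabilities in that model are at most $\alpha$. A confidence set for $R\beta$ is valid if all its coverage probabilities are at least $1-\alpha$. Tests and confidence sets may be randomized. Confidence sets are jointly measurable in the data and the parameter, and their length is their Lebesgue measure $\Leb$.

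Let $H=(h_{ij})=X(X'X)^{-1}X'$, $M=(m_{ij})=I_n-H$, and $d=n-k$. Put $\hat u(y)=My$ and $\hat\sigma^2(y)=\|My\|^2/d$. We assume throughout that $h_{ii}<1$ for every $i$.\footnote{If $h_{ii}=1$ and the least-squares estimator of $R\beta$ does not involve observation $i$, that observation can be dropped together with one regressor. If it does involve observation $i$, the residuals carry no information on a part of its variance; cf.~\cite{PPNec}.} The linear unbiased estimators of $R\beta$ are the statistics $v'y$ with $v$ in
\[
\mathcal V=\{v\in\RR^n:X'v=R'\}=v_0+\spn(X)^\perp,\qquad v_0=X(X'X)^{-1}R'.
\]
Here $v_0'y$ is the least-squares estimator. We set $V_0=\|v_0\|^2$, so that $\|v\|^2=V_0+\|v-v_0\|^2$ for $v\in\mathcal V$.

The symbol $\|\cdot\|$ denotes the Euclidean or the operator norm, $\|\cdot\|_F$ the Frobenius norm, and $e_i$ the $i$-th standard basis vector. We write $x_+=\max(x,0)$.

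Limits refer to an arbitrary sequence of problems with $n\to\infty$. All of $k$, $X$, $R$, and $r$ may depend on $n$, which we mostly suppress. \emph{Validity is required at each $n$; limits are used only to measure length and power.} For this purpose we call the errors \emph{regular} if they are independent with mean zero and satisfy $\Var(\U_i)\ge\sigma^2$ and $E\exp(\U_i^2/(\Gamma\sigma^2))\le2$ for all $i$. Here $\sigma>0$ may depend on $n$, but $\Gamma$ may not. The covariance matrix of regular errors is again denoted by $\Sigma$.

\section{Conservative variance estimators}\label{sec:V}

We call $(v,A)$ a \emph{conservative pair} if $v\in\mathcal V$ and $A$ is a symmetric $n\times n$ matrix with
\[
AX=0\qquad\text{and}\qquad A_{ii}\ge v_i^2\quad(i=1,\dots,n).
\]
The quadratic form $\Y'A\Y$ then does not depend on $\beta$, and its expectation $\tr(A\Sigma)$ is never below the variance $v'\Sigma v$ of $v'\Y$. The matrix $A$ need not be nonnegative definite. For $\omega>0$ define
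\begin{equation}\label{eq:V}
V(\omega)=\min\{\tr A+\omega\|A\|_F:(v,A)\text{ is a conservative pair}\}.
\end{equation}
Under $N(0,I_n)$ errors, $\tr A$ is the mean of $\Y'A\Y$ and $\sqrt2\|A\|_F$ is its standard deviation. Problem (\ref{eq:V}) is a second-order cone program that involves only $X$ and $R$.\footnote{Conservative variance estimators are optimized, in other models and for other purposes, in \cite{HMS21} and \cite{Yap26}. Matrices with a prescribed kernel and diagonal are studied in \cite{SCPW12}, where the constant $1/2$ also appears.} Since $\tr A\ge\|v\|^2\ge V_0$, we have $V(\omega)>V_0$. The dual of (\ref{eq:V}) involves the set
\[
\mathfrak K(\omega)=\{\Sigma:\Sigma\text{ is diagonal and nonnegative definite},\ \|M(\Sigma-I_n)M\|_F\le\omega\}.
\]

\begin{lemma}\label{lem:dual}
Let $\omega>0$. The extrema in (\ref{eq:V}) and below are attained.

(a) For every $v\in\mathcal V$,
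\[
\min\{\tr A+\omega\|A\|_F:(v,A)\text{ is a conservative pair}\}=\max_{\Sigma\in\mathfrak K(\omega)}v'\Sigma v,
\]
where the minimum is over $A$ only.

(b) $V(\omega)=\max_{\Sigma\in\mathfrak K(\omega)}\min_{v\in\mathcal V}v'\Sigma v$.
\end{lemma}

Two further quantities will be attached to a conservative pair. For $S\subseteq\{1,\dots,n\}$ let $\Pi_S$ be the orthogonal projection onto $\spn\{Me_i,Ae_i:i\in S\}$, which is a subspace of $\spn(X)^\perp$. For a positive integer $s$ put
\[
L_s(y)=\max_{|S|\le s}\|\Pi_Sy\|.
\]
Call a vector \emph{$s$-sparse} if it has at most $s$ nonzero coordinates, and put
\[
\lambda_s(v)=\sup\{|v'w|:w\text{ is $s$-sparse},\ \|Mw\|\le1\}\in[0,\infty].
\]
If $X$ keeps full rank when any $s$ rows are deleted, $\lambda_s(v_0)^2$ is the largest increase in $R(X'X)^{-1}R'$ that such a deletion can cause.

\section{Some intuition for the efficiency results}

Because $\beta$ is unrestricted, information about $\Sigma$ can only come from the residuals, whose covariance matrix is $M\Sigma M$. For fixed $\omega$, the matrices in $\mathfrak K(\omega)$ are essentially those that the residuals cannot distinguish consistently from $I_n$. A valid procedure has to allow for all of them even when the errors are in fact homoskedastic. By Lemma \ref{lem:dual}(b), $V(\omega)$ is the variance of generalized least squares under the least favorable such matrix. This explains the lower bound.

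Problem (\ref{eq:V}) suggests the interval $v'y\pm z\sqrt{y'Ay}$, which has the right length. It is not valid, however. When a few variances dominate, which is the situation exploited in \cite{PPBoot}, $y'Ay$ can fall far below its mean and can even be negative. The main step is to show that this danger can be read off the data, uniformly in $\Sigma$. We use two devices. First, the standard deviation of $\Y'A\Y$ is with high probability bounded by a multiple of the observable quantity $L_1(\Y)\|A\Y\|$. Second, a Gaussian quadratic form cannot concentrate near a prescribed value other than its mean.

Symmetric errors pose one more problem. A few very large errors can cancel in the residuals, with probability bounded away from zero, and still move $v'\Y$. The quantity $\lambda_s(v)$ measures this effect for $s$ errors. A Littlewood--Offord inequality shows that cancellation among more than $s$ large errors has probability $O(s^{-1/2})$.

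\section{Efficiency results}\label{sec:main}

\subsection{Optimal length and power in the Gaussian model}\label{sec:gauss}

Call a sequence $\ell_n>0$ an \emph{attainable standard error} if there are confidence sets $C_n$, each valid in the Gaussian model, such that for every $\varepsilon>0$
\[
\sup_{\beta\in\RR^k}\sup_{\sigma>0}P_{X\beta,\sigma^2I_n}\bigl(\Leb(C_n)>2(1+\varepsilon)z\sigma\ell_n\bigr)\to0 .
\]
The classical $t$-interval, which presumes homoskedasticity, has this length with $\ell_n=\sqrt{V_0}$ as soon as $d\to\infty$.

\begin{theorem}\label{thm:length}
(a) Every attainable standard error satisfies
\begin{equation}\label{eq:bound}
\liminf_{n\to\infty}\ \ell_n^2/V(\omega)\ge1\qquad\text{for every }\omega>0 .
\end{equation}

(b) If $d/\log n\to\infty$, every sequence satisfying (\ref{eq:bound}) is an attainable standard error.
\end{theorem}

In many cases, including the examples in Section \ref{sec:special}, $V(\omega)/V(1)\to1$ for every $\omega$. The theorem then says that validity lengthens confidence sets by exactly the factor $\sqrt{V(1)/V_0}$.

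To state the result for tests, let $\pi(b)=\Phi(b-z)+\Phi(-b-z)$. For $d\to\infty$ this is the limiting power of the two-sided $t$-test at distance $b\sigma\sqrt{V_0}$ from the null. We say that tests $\varphi_n$ are \emph{efficient at $b>0$} if
\[
\liminf_{n\to\infty}\ \inf\bigl\{E_{X\beta,\sigma^2I_n}\varphi_n:\sigma>0,\ |R\beta-r|=b\sigma\sqrt{V_0}\bigr\}\ge\pi(b).
\]

\begin{theorem}\label{thm:tests}
If $d/\log n\to\infty$, the following statements are equivalent.

(i) There are tests, valid in the Gaussian model, that are efficient at some $b>0$.

(ii) There are tests, valid in the Gaussian model, that are efficient at every $b>0$.

(iii) $V(1)/V_0\to1$.

(iv) There are conservative pairs $(v_0,A)$ with $\tr A/V_0\to1$ and $\|A\|_F/V_0\to0$.

\noindent The implications (i)$\Rightarrow$(iv)$\Rightarrow$(iii) hold without the condition on $d$.
\end{theorem}

Condition (iv) asks for a quadratic form in the residuals that is never downward biased for the least-squares variance and is consistent in mean square under homoskedasticity. If no such form exists, then no valid test of any kind is efficient.

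\begin{remark}
The lower bound is not caused by extreme variances or by our insistence on finite-sample validity. Every $\Sigma\in\mathfrak K(\omega)$ satisfies $\Sigma_{ii}m_{ii}\le\|M\Sigma M\|\le1+\omega$. Hence, if the leverages are bounded away from one, the proof of Theorem \ref{thm:length}(a) applies to all confidence sets that are asymptotically valid, uniformly in $\beta$, whenever the variances are bounded away from zero and infinity.
\end{remark}

\subsection{An interval that attains the bound}\label{sec:interval}

Fix a conservative pair $(v,A)$ and $0<\delta\le1/2$. Let $\mathsf G$ be the set of all $y$ satisfying
\begin{equation}\label{eq:G}
\max_i\frac{\hat u_i^2(y)}{m_{ii}}\le\delta^{13}\|\hat u(y)\|^2
\qquad\text{and}\qquad
|y'Ay-\hat\sigma^2(y)\tr A|\le\delta^{13}\hat\sigma^2(y)\tr A .
\end{equation}
Define
\[
\hat V_1(y)=y'Ay+\delta^{-3}L_1(y)\|Ay\|,\qquad
\hat V_2(y)=\begin{cases}\hat\sigma^2(y)\tr A/(1-\delta^2)&\text{if }y\in\mathsf G,\\ \infty&\text{otherwise,}\end{cases}
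\]
and $\hat V=(\min(\hat V_1,\hat V_2))_+$. We use $\hat V$ as an upper confidence bound for the unknown variance and charge its error probability to the level, as in \cite{BB94}.

\begin{theorem}\label{thm:interval}
(a) There is an absolute constant $C_0\ge2$ such that, for every design, every conservative pair, every $0<\delta\le 1/2$, and every distribution in the Gaussian model,
\[
P_{X\beta,\Sigma}\bigl(\hat V<\tr(A\Sigma)\bigr)\le C_0\delta .
\]
Consequently, if $\delta<\alpha/C_0$, the interval
\begin{equation}\label{eq:CI}
v'y\pm\Phi^{-1}\bigl(1-(\alpha-C_0\delta)/2\bigr)\sqrt{\hat V(y)}
\end{equation}
is valid in the Gaussian model.

(b) Suppose $\|A\|_F/\tr A\to0$ and $d/\log n\to\infty$. If $\delta\to0$ sufficiently slowly, then $\hat V\le(1+o_P(1))\sigma^2\tr A$ under $P_{X\beta,\sigma^2I_n}$, uniformly in $\beta$ and $\sigma$.

(c) Suppose $\sqrt{\log n}\,\|A\|_F/\tr A\to0$. If $\delta\to0$ sufficiently slowly, then $\hat V\le(1+o_P(1))\tr(A\Sigma)$ under all regular errors.
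\end{theorem}

\begin{remark}\label{rem:oracle}
Let $v=v_0$ and $\tr A/V_0\to1$. Under regular errors we have $v_0'\Sigma v_0\ge\sigma^2V_0$ and
\[
0\le\tr(A\Sigma)-v_0'\Sigma v_0\le\Gamma\sigma^2(\tr A-V_0),
\]
so that $\tr(A\Sigma)/v_0'\Sigma v_0\to1$. In the situation of Part (c), the interval is then asymptotically as short as the infeasible least-squares interval that uses the true variances. This holds under heteroskedasticity as well.
\end{remark}

\subsection{A valid wild bootstrap test}\label{sec:boot}

We now turn to the symmetric model. Fix a conservative pair $(v,A)$, a positive integer $s$, and $\kappa>0$. Define
\[
\mathsf N(y)=\max\bigl(\kappa L_s(y),\ \kappa^{-1}\|Ay\|\bigr),\qquad
\mathsf S(y)=\sqrt{(y'Ay)_+}+s^3\,\mathsf N(y),\qquad
T(y)=\frac{|v'y-r|}{\mathsf S(y)},
\]
where $0/0=0$ and $x/0=\infty$ for $x>0$. Let $\Xi$ be the uniform distribution on $\{-1,1\}^n$. The test rejects if $p(y)\le\alpha$, where
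\begin{equation}\label{eq:p}
p(y)=\sup_{\mu\in\mathfrak M_0}\Xi\bigl(\{\xi:T(\mu+\diag(\xi)(y-\mu))\ge T(y)\}\bigr).
\end{equation}
The function $p$ is semialgebraic in $(y,r)$ and hence measurable.

The usual restricted wild bootstrap evaluates the probability in (\ref{eq:p}) only at the restricted least-squares fit. Maximizing over the nuisance parameter is a standard route to validity; see \cite{Du06}. The difficulty is to show that maximizing over an unbounded set of dimension $k-1$, which may be almost $n$, does not destroy power. This is the purpose of the term $\mathsf N(y)$ and of Part (b) below.

\begin{theorem}\label{thm:boot}
(a) The test is valid in the symmetric model, for every design and every choice of $(v,A)$, $s$, and $\kappa$.

(b) If $\kappa\ge\lambda_s(v)$, then for every $c\ge0$ and every $\U$ in the symmetric model
\begin{equation}\label{eq:key}
P\Bigl(|v'\U|>c\sqrt{(\U'A\U)_+}+31(1+c)s^2\,\mathsf N(\U)\Bigr)\le2\Phi(-c)+\frac4{\sqrt s}.
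\end{equation}

(c) Suppose that
\begin{equation}\label{eq:cond}
\frac{\sqrt{\log n}\,\|A\|_F}{\tr A}\to0
\qquad\text{and}\qquad
\frac{\lambda_s(v)^2\log n}{\tr A}\to0\quad\text{for every fixed }s .
\end{equation}
Let $s\to\infty$ sufficiently slowly and, for large $n$, let $\kappa=\lambda_s(v)+(\|A\|_F^2/\log n)^{1/4}$. Then there are numbers $c_n\to z$ such that, for large $n$, the confidence set obtained by inverting the test is contained in $v'y\pm c_n\mathsf S(y)$ for every $y$. Furthermore, $\mathsf S^2(\Y)/\tr(A\Sigma)\to1$ in probability under all regular errors.
\end{theorem}

Under (\ref{eq:cond}), passing from the Gaussian to the symmetric model therefore costs nothing asymptotically, and Remark \ref{rem:oracle} applies to the bootstrap too. The interval $v'y\pm c_n\mathsf S(y)$ is itself valid in the symmetric model. It requires no maximization over $\mathfrak M_0$, although computing $L_s$ and $\lambda_s$ by enumeration takes $n^{O(s)}$ operations.

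Consider the case $v=v_0$ with $\tr A/V_0\to1$. Apart from the logarithm, the first condition in (\ref{eq:cond}) is necessary for efficiency by Theorem \ref{thm:tests}. The second is necessary in the following sense.

\begin{proposition}\label{prop:sparse}
Suppose there are tests that are valid in the symmetric model and efficient at some $b>0$. Then $\lambda_s(v_0)^2/V_0\to0$ for every $s$ with $2^{-s}>\alpha$.
\end{proposition}

\section{Some special cases}\label{sec:special}

\subsection{Designs with bounded leverage}

Let $h^*=\max_ih_{ii}$, and let $\nu=\max_iv_{0i}^2/V_0$ be the largest share of one observation in the least-squares variance.

\begin{theorem}\label{thm:lev}
(a) If $h^*<1/2$, then $V(\omega)/V_0\le1+\omega\sqrt{\nu/((1-h^*)(1-2h^*))}$.

(b) For every design, $V(\omega)/V_0\le(1-h^*)^{-1}+\omega\sqrt\nu\,(1-h^*)^{-2}$.

(c) For every $h\in[1/2,1)$ there are problems, indexed by even $n$, with $h^*\to h$, $\nu\to0$, and $V(\omega)/V_0\to1/(1-h)$ for every $\omega>0$.

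(d) If $\limsup h^*<1/2$, $\max_{i\ne j}|h_{ij}|\to0$, and $\nu\log n\to0$, then (\ref{eq:cond}) holds for conservative pairs $(v_0,A)$ with $\tr A=V_0$ for large $n$. In particular, this is so if $h^*\log n\to0$.
\end{theorem}

The estimators behind Parts (a) and (b) are known. They are the unbiased estimator studied in \cite{CJN18} and \cite{DSYZ}, and the jackknife. Part (c) and Theorem \ref{thm:length} show that the resulting factors cannot be improved by any valid procedure. In particular, the worst-case factor jumps from $1$ to $2$ at $h=1/2$.

\begin{remark}
The optimal $v$ in (\ref{eq:V}) need not be $v_0$, although length is measured under homoskedasticity. For $j=1,\dots,J$ take two observations with means $\sqrt h\beta_j$ and $\sqrt{1-h}\beta_j$, where $1/2<h<1$. Let $R\beta=\sum_j\beta_j$, so that $V_0=J$. The vector $v$ with blocks $(1/(2\sqrt h),1/(2\sqrt{1-h}))$ forms a conservative pair with $A=M/(4h(1-h))$. The matrix $\Sigma$ with blocks $\diag(1/(2(1-h)),1/(2h))$ satisfies $M\Sigma M=M$ and has generalized least-squares variance $J/(4h(1-h))$. Hence $V(\omega)/V_0\to1/(4h(1-h))$. In contrast, every conservative pair $(v_0,A)$ has $\tr A/V_0\ge h/(1-h)$, which is strictly larger.
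\end{remark}

\subsection{Gaussian random designs}

\begin{theorem}\label{thm:random}
Let the rows of $X$ be independent centered Gaussian vectors with a common nonsingular covariance matrix, and let $R$ be nonrandom.

(a) If $d^2/n\to\infty$, then $V(1)/V_0=1+O_P(\sqrt n/d)$.

(b) If $d^2=O(n)$, then $(V(1)/V_0-1)^{-1}=O_P(1)$.

(c) If $\log d/\log n\to\gamma\in(0,1/2)$, then $V(\omega)/(V_0\log n)\to2(1-2\gamma)$ in probability for every $\omega>0$.

(d) If $d^2/(n\log n)\to\infty$, or in the situation of Part (c), there are conservative pairs for which (\ref{eq:cond}) and $\tr A/V(1)\to1$ hold in probability.
\end{theorem}

Parts (a) and (b) show that $V(1)/V_0\to1$ in probability if and only if $d^2/n\to\infty$. By Part (d), the wild bootstrap test is efficient whenever $k/n$ converges to any number in $[0,1)$, and even when $k/n\to1$ with $d\gg\sqrt{n\log n}$. In Part (c) the variance has to be inflated only logarithmically, whereas the jackknife inflates it on average by a factor of order $n/d$.

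\section{Extensions and generalizations}

\subsection{Other benchmarks}

Both error models are unchanged when the observations are multiplied by known positive weights. Applied to $\Sigma_0^{-1/2}\Y$ and $\Sigma_0^{-1/2}X$, our results therefore give the optimal length at $\sigma^2\Sigma_0$ for any prescribed positive definite diagonal matrix $\Sigma_0$. Generalized least squares then takes the place of least squares.

\subsection{Stochastic regressors}

If the assumptions on $\U$ hold conditionally on $X$, the procedures are valid conditionally and hence unconditionally. Design conditions that hold in probability, as in Theorem \ref{thm:random}, can be used by passing to almost surely convergent subsequences. The lower bounds then refer to conditionally valid procedures.

\subsection{Several restrictions}

Let $R$ have a fixed number $q$ of rows, normalized so that $R(X'X)^{-1}R'=I_q$. Let $\Omega$ be the covariance matrix of the least-squares estimator of $R\beta$. Take a finite $\varepsilon$-net $\mathcal B$ of the unit sphere in $\RR^q$, with $\varepsilon\le1/4$. For $b\in\mathcal B$ compute $\hat V_b$ as in Section \ref{sec:interval}, using the least-squares weights for $b'R\beta$ and some $\delta<\alpha/(C_0|\mathcal B|)$. Reject if the Wald statistic exceeds the $(1-\alpha+C_0|\mathcal B|\delta)$-quantile of $\chi^2_q$ for every positive definite covariance matrix $\tilde\Omega$ with $b'\tilde\Omega b\le\hat V_b$ on $\mathcal B$. This test is valid in the Gaussian model by Theorem \ref{thm:interval}(a).

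Suppose the conditions of Theorem \ref{thm:interval}(c) and Remark \ref{rem:oracle} hold for each fixed $b$. Every such $\tilde\Omega$ has $\|\tilde\Omega\|\le2\max_b\hat V_b$, and so $\tilde\Omega\le(1+O(\varepsilon)+o_P(1))\Omega$ under regular errors. Letting $\varepsilon$ and $|\mathcal B|\delta$ tend to zero slowly, the test is asymptotically as powerful as the Wald test with known $\Omega$. We have not determined the optimal power for $q>1$ when these conditions fail.

\appendix

\section{Appendix: Auxiliary results}

We use three published inequalities.

\medskip\noindent\textbf{(CW)} (\cite{CW01}, Theorem 8.) There is an absolute constant $C_1$ such that $P(|f|\le\varepsilon(Ef^2)^{1/2})\le C_1\sqrt\varepsilon$ for every $\varepsilon>0$ and every nonzero polynomial $f$ of degree at most two in a standard Gaussian vector. In particular, $P(|f|\le\varepsilon|Ef|)\le C_1\sqrt\varepsilon$.

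\medskip\noindent In the next two statements, $\mathsf N$ is any seminorm on $\RR^n$ and the $\xi_i$ are independent uniform signs. The versions for norms apply after passing to a quotient space.

\medskip\noindent\textbf{(K)} (\cite{Kl70}; see also \cite{Bo86}, Section 4.) If $\mathsf N(x_i)\ge\rho>0$ for $i=1,\dots,j$, then for every $x_0$
\[
P\Bigl(\mathsf N\bigl(x_0+\textstyle\sum_{i=1}^j\xi_ix_i\bigr)<\rho\Bigr)\le2^{-j}\binom{j}{\lfloor j/2\rfloor}\le(j+1)^{-1/2}.
\]

\noindent\textbf{(LO)} (\cite{LO94}.) $E\,\mathsf N^2(\sum_i\xi_ix_i)\le2\,(E\,\mathsf N(\sum_i\xi_ix_i))^2$.

\medskip We write $\KL(Q,P)$ for the Kullback--Leibler divergence. For every event $B$,
\[
Q(B)\log(1/P(B))\le\KL(Q,P)+\log2 .
\]
Hence $Q_n$ is contiguous to $P_n$ if $\KL(Q_n,P_n)$ is bounded.

\begin{lemma}\label{lem:KL}
Let $\Pi_0$ be an orthogonal projection, let $\Pi=I_n-\Pi_0$, and let $\Sigma\ge\gamma I_n$ with $0<\gamma\le1$. Then
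\[
\lim_{\tau\to\infty}\KL\bigl(P_{0,\tau^2\Pi_0+\Sigma},\,P_{0,\tau^2\Pi_0+I_n}\bigr)\le\|\Pi(\Sigma-I_n)\Pi\|_F^2/(2\gamma).
\]
\end{lemma}

\begin{proof}
Transform both measures by $\Pi+(1+\tau^2)^{-1/2}\Pi_0$. The second covariance matrix becomes $I_n$. The first converges to $\Pi_0+\Pi\Sigma\Pi=I_n+\Pi(\Sigma-I_n)\Pi$, whose eigenvalues $1+x_j$ are at least $\gamma$. The divergence converges to $\frac12\sum_j(x_j-\log(1+x_j))$, and $x-\log(1+x)\le x^2/(1+x)$.
\end{proof}

\begin{lemma}\label{lem:regular}
Let $(v,A)$ be conservative pairs and let $s=s_n\ge1$ be arbitrary. Under regular errors, $\tr(A\Sigma)\ge\sigma^2\tr A$ and
\[
\U'A\U=\tr(A\Sigma)+O_P(\sigma^2\|A\|_F),\qquad\|A\U\|=O_P(\sigma\|A\|_F),\qquad L_s(\U)=O_P(\sigma\sqrt{s\log n}).
\]
\end{lemma}

\begin{proof}
The inequality holds because $A_{ii}\ge0$. The fourth moments of the errors are $O(\sigma^4)$. Hence $\Var(\U'A\U)=O(\sigma^4\|A\|_F^2)$ and $E\|A\U\|^2=O(\sigma^2\|A\|_F^2)$.

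In the definition of $L_s$ it suffices to consider the at most $n^s$ sets of size $\min(s,n)$. The unit sphere of each of the corresponding subspaces has a $1/2$-net with at most $5^{2s}$ points. So $L_s(\U)$ is at most twice the maximum of at most $(25n)^s$ variables $|x'\U|$ with $\|x\|=1$. Each of these is sub-Gaussian with parameter $O(\sigma)$, and a union bound gives the last claim.
\end{proof}

The next lemma says that an observed seminorm bounds its own expectation with high probability, once a few coordinates have been set aside. It is in the spirit of the small-ball estimates for Rademacher sums in \cite{HK94}. The set of discarded coordinates does not depend on the signs, which will be essential.

\begin{lemma}\label{lem:smallball}
Let $\mathsf N$ be a seminorm on $\RR^n$, let $a\in\RR^n$, and let $u=\diag(\xi)a$ with $\xi\sim\Xi$. Let $S$ consist of the indices of the $\min(s,n)$ largest among the numbers $\mathsf N(a_ie_i)$. Put $x=\sum_{i\notin S}\xi_ia_ie_i$ and $m=E\,\mathsf N(x)$. Then
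\[
P\bigl(m>24s\,\mathsf N(u)\bigr)\le s^{-1/2}.
\]
\end{lemma}

\begin{proof}
We may assume $m>0$. Put $\rho=m/(24s)$. If $\mathsf N(a_ie_i)\ge\rho$ for some $i\notin S$, the same holds for all $s$ indices in $S$. The claim then follows from (K), applied conditionally on $x$.

Otherwise, write $u_B=\sum_{i\in B}\xi_ia_ie_i$ for subsets $B$ of the complement of $S$. Adding one index to $B$ changes $E\,\mathsf N(u_B)$ by less than $\rho$. We can therefore split the complement of $S$ into blocks $B_1,\dots,B_J$ with $2\rho\le E\,\mathsf N(u_{B_j})<3\rho$ and a remainder for which this expectation is below $2\rho$. The triangle inequality gives $m<3\rho(J+1)$, that is, $J+1>8s$.

By (LO) and the Paley--Zygmund inequality, each of the independent events $\{\mathsf N(u_{B_j})\ge\rho\}$ has probability at least $1/8$. Let $Z$ count those that occur. Then $Z$ stochastically dominates a binomial variable with parameters $J$ and $1/8$, so $E(Z+1)^{-1}\le8/(J+1)$. Multiplying each $u_{B_j}$ by a new independent sign does not change the distribution of $u$. Applying (K) to the new signs, conditionally on $\xi$, yields
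\[
P(\mathsf N(u)<\rho)\le E(Z+1)^{-1/2}\le\sqrt{8/(J+1)}\le s^{-1/2}.\qedhere
\]
\end{proof}

\section{Appendix: Proofs for Sections \ref{sec:V}, \ref{sec:gauss}, and \ref{sec:interval}}

\textbf{Proof of Lemma \ref{lem:dual}:} Both minimization problems are convex programs, with $A$ ranging over the linear space of symmetric matrices satisfying $A=MAM$. Since $m_{ii}>0$, a large multiple of $M$ is strictly feasible for any given $v$. Since $\tr A\ge\|v\|^2$ on the feasible set, its sublevel sets are compact and the minima are attained. By Slater's theorem there is no duality gap and the dual maxima are attained.

Collect the multipliers of the constraints $v_i^2\le A_{ii}$ in a nonnegative diagonal matrix $\Sigma$. The Lagrangian is
\[
v'\Sigma v+\omega\|A\|_F-\tr\bigl(A\,M(\Sigma-I_n)M\bigr).
\]
Its infimum over $A$ is $v'\Sigma v$ if $\Sigma\in\mathfrak K(\omega)$, and $-\infty$ otherwise. Keeping $v$ fixed gives (a). Minimizing also over $v\in\mathcal V$ gives (b). $\blacksquare$

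\medskip\noindent\textbf{Proof of Theorem \ref{thm:interval}:} The statistics $\hat V_1$ and $\hat V_2$ are invariant under shifts in $\spn(X)$, so we take $\beta=0$.

(a) We first treat $\hat V_1$. Note that $A\ne0$ because $\tr A\ge V_0$. Put
\[
\theta_1^2=\max_{i:Ae_i\ne0}\frac{E(A\U)_i^2}{\|Ae_i\|^2},\qquad\theta_2^2=E\|A\U\|^2=\sum_i\Sigma_{ii}\|Ae_i\|^2 .
\]
Then
\[
\Var(\U'A\U)=2\sum_{i,j}A_{ij}^2\Sigma_{ii}\Sigma_{jj}=2\sum_i\Sigma_{ii}E(A\U)_i^2\le2\theta_1^2\theta_2^2 .
\]
By Chebyshev's inequality, $\tr(A\Sigma)\le\U'A\U+\theta_1\theta_2/\delta$ except with probability $2\delta^2$. For the index attaining $\theta_1$ we have $L_1(\U)\ge|(A\U)_i|/\|Ae_i\|$, which is the modulus of a $N(0,\theta_1^2)$ variable. So $L_1(\U)\ge\delta\theta_1$ except with probability $\delta$. By (CW), $\|A\U\|\ge\delta\theta_2$ except with probability $C_1\delta$. Together these give
\[
P(\hat V_1<\tr(A\Sigma))\le(2+C_1)\delta .
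\]

We turn to $\hat V_2$. The probability of $\{\hat V_2<\tr(A\Sigma)\}$ is unchanged if $A$ or $\Sigma$ is multiplied by a positive constant. We may thus assume $\tr A=1$ and $\sum_i\Sigma_{ii}m_{ii}=d$. Write $\U=\Sigma^{1/2}g$ with $g$ standard Gaussian, and let $W=\Sigma^{1/2}M\Sigma^{1/2}/d$. Then $\hat\sigma^2=g'Wg$ has mean $1$ and variance $2\|W\|_F^2$. On $\mathsf G$, the first condition in (\ref{eq:G}) gives
\[
\|Wg\|^2=d^{-2}\sum_i\Sigma_{ii}\hat u_i^2\le d^{-2}\delta^{13}\|\hat u\|^2\sum_i\Sigma_{ii}m_{ii}=\delta^{13}\hat\sigma^2 .
\]
Suppose first that $\|W\|_F>\delta^5$. Then $E\|Wg\|^2>\delta^{10}$, and Markov's inequality and (CW) yield
\[
P(\mathsf G)\le P(\hat\sigma^2>1/\delta)+P(\|Wg\|^2\le\delta^{12})\le(1+C_1)\delta .
\]
This suffices because $\hat V_2=\infty$ off $\mathsf G$.

Suppose next that $\|W\|_F\le\delta^5$. Then the event $F=\{|\hat\sigma^2-1|\le\delta^4\}$ fails with probability at most $2\delta^2$. If $\tr(A\Sigma)\le1+\delta^2$, then on $F$
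\[
\hat V_2\ge(1-\delta^4)/(1-\delta^2)=1+\delta^2\ge\tr(A\Sigma).
\]
If $\tr(A\Sigma)>1+\delta^2$, the polynomial $\U'A\U-1$ has mean above $\delta^2$. On $F\cap\mathsf G$ its modulus is at most $\delta^4+2\delta^{13}\le3\delta^4$, by the second condition in (\ref{eq:G}). So (CW) gives $P(F\cap\mathsf G)\le\sqrt3C_1\delta$.

In all cases $P(\hat V_2<\tr(A\Sigma))\le(1+2C_1)\delta$. The first claim follows with $C_0=3+3C_1$. Since $v'\Y-R\beta\sim N(0,v'\Sigma v)$ and $v'\Sigma v\le\tr(A\Sigma)$, a union bound shows that (\ref{eq:CI}) is valid.

(b) The distribution of $\hat V/\sigma^2$ does not depend on $\sigma$, so let $\sigma=1$. Let $\delta\to0$ so slowly that $\delta^{-13}(\log n/d+\|A\|_F/\tr A)\to0$. We have $\hat\sigma^2\to1$ in probability and $\max_i\hat u_i^2/m_{ii}=O_P(\log n)$. The variable $\U'A\U-\hat\sigma^2\tr A$ has mean zero and variance
\[
2\|A-M\tr A/d\|_F^2\le2\|A\|_F^2 .
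\]
Hence $P(\mathsf G)\to1$, and the claim follows from $\hat V\le\hat V_2$.

(c) Let $\delta\to0$ so slowly that $\delta^{-3}\sqrt{\log n}\,\|A\|_F/\tr A\to0$. Lemma \ref{lem:regular} shows that $\hat V_1/\tr(A\Sigma)\to1$ in probability. $\blacksquare$

\medskip\noindent\textbf{Proof of Theorem \ref{thm:length}:} (a) Fix $\omega>0$, $\varepsilon>0$, and $\gamma\in(0,1)$. Let $\Sigma_*$ attain the maximum in Lemma \ref{lem:dual}(b), and put $\Sigma=(1-\gamma)\Sigma_*+\gamma I_n$. Then $\Sigma\in\mathfrak K(\omega)$, and by the Gauss--Markov theorem
\[
R(X'\Sigma^{-1}X)^{-1}R'=\min_{v\in\mathcal V}v'\Sigma v\ge(1-\gamma)V(\omega).
\]
Give $\beta$ the prior $N(0,\tau^2(X'X)^{-1})$. The marginal law of $\Y$ is $P_n=P_{0,\tau^2H+I_n}$ if the error covariance is $I_n$, and $Q_n=P_{0,\tau^2H+\Sigma}$ if it is $\Sigma$. In the latter case the posterior of $R\beta$ is normal with variance $R(X'\Sigma^{-1}X+\tau^{-2}X'X)^{-1}R'$. By Lemma \ref{lem:KL} we can choose $\tau=\tau_n$ so large that this variance is at least $(1-\gamma)^2V(\omega)$ and that $\KL(Q_n,P_n)\le1+\omega^2/(2\gamma)$. Appending an independent randomization variable to $\Y$ changes neither fact.

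Let $B_n=\{\Leb(C_n)>2(1+\varepsilon)z\ell_n\}$. By assumption $P_n(B_n)\to0$, and so $Q_n(B_n)\to0$ by contiguity. Among all sets of given Lebesgue measure, a centered interval has the largest normal probability. Averaging the coverage probability under $\Sigma$ over the prior therefore gives
\[
1-\alpha\le Q_n(B_n)+2\Phi\Bigl(\frac{(1+\varepsilon)z\ell_n}{(1-\gamma)\sqrt{V(\omega)}}\Bigr)-1 .
\]
Hence $\liminf\ell_n/\sqrt{V(\omega)}\ge(1-\gamma)/(1+\varepsilon)$. Now let $\gamma$ and $\varepsilon$ tend to zero.

(b) By (\ref{eq:bound}) and a diagonal argument there are $\omega_n\to\infty$ with $V(\omega_n)\le(1+o(1))\ell_n^2$. Let $(v,A_*)$ attain $V(\omega_n)$ and put $A=A_*+\omega_n\|A_*\|_FM/d$. Then $(v,A)$ is a conservative pair with
\[
\tr A=V(\omega_n),\qquad\|A\|_F\le(\omega_n^{-1}+d^{-1/2})\tr A .
\]
By Parts (a) and (b) of Theorem \ref{thm:interval}, the interval (\ref{eq:CI}) has the required properties. $\blacksquare$

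\medskip The following lemma is used for both Theorem \ref{thm:tests} and Proposition \ref{prop:sparse}. In it and in those two proofs we assume $r=0$ and $V_0=1$, which can be arranged by translating $y$ and rescaling $R$. We put $\Pi=M+v_0v_0'$. Then $\Pi_0=I_n-\Pi$ is the orthogonal projection onto $\mathfrak M_0$.

\begin{lemma}\label{lem:NP}
Let $\varphi_n$ be valid in the Gaussian model and efficient at some $b>0$. Let $\psi_n$ be the indicator of $\{|v_0'y|>z\}$. Let $P_n=P_{0,\tau_n^2\Pi_0+I_n}$ with arbitrary $\tau_n$, and let $\KL(Q_n,P_n)$ be bounded. Then $E_{Q_n}|\varphi_n-\psi_n|\to0$.
\end{lemma}

\begin{proof}
The measure $P_n$ is a mixture of null distributions, so $E_{P_n}\varphi_n\le\alpha=E_{P_n}\psi_n$. The average of the translates of $P_n$ by $bv_0$ and $-bv_0$ is a mixture of homoskedastic alternatives with $\sigma=1$ and $|R\beta|=b$. Its density with respect to $P_n$ is $\Lambda(v_0'y)$, where $\Lambda(t)=e^{-b^2/2}\cosh(bt)$. Against this mixture $\psi_n$ has power $\pi(b)$, and $\varphi_n$ has power at least $\pi(b)-o(1)$. Therefore
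\[
E_{P_n}\bigl[|\psi_n-\varphi_n|\,|\Lambda(v_0'\Y)-\Lambda(z)|\bigr]
=E_{P_n}\bigl[(\psi_n-\varphi_n)(\Lambda(v_0'\Y)-\Lambda(z))\bigr]\le o(1).
\]
Under $P_n$ the variable $v_0'\Y$ is standard normal. So $|\Lambda(v_0'\Y)-\Lambda(z)|$ is almost surely positive, with a distribution that does not depend on $n$. It follows that $E_{P_n}|\psi_n-\varphi_n|\to0$, and contiguity completes the proof.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:tests}:} The implications (ii)$\Rightarrow$(i) and (iv)$\Rightarrow$(iii) are immediate.

Assume (iii), and let $(v,A)$ attain $V(1)$. Since $1\le\|v\|^2\le\tr A$, we have $\|v\|\to1$, $\tr A\to1$, and $\|A\|_F\to0$. Reject if the interval (\ref{eq:CI}) does not contain zero. By Theorem \ref{thm:interval} this test is valid, and under homoskedasticity the half-length of the interval is at most $(z+o_P(1))\sigma$. If $|R\beta|=b\sigma$, then $v'\Y/\sigma\sim N(\pm b,\|v\|^2)$. This proves (ii).

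Finally, assume that (i) holds and (iv) fails. By Lemma \ref{lem:dual}(a) there is a $c\in(0,1]$ such that, along a subsequence, some $\Sigma_*\in\mathfrak K(1)$ satisfies $v_0'\Sigma_*v_0\ge1+2c$. Let $\Sigma$ be the convex combination of $\Sigma_*$ and $I_n$ for which $v_0'\Sigma v_0=1+c$. Then $\Sigma\in\mathfrak K(1)$ and $\Sigma\ge I_n/2$. Furthermore, $\|M\Sigma v_0\|^2\le\|M\Sigma M\|\,v_0'\Sigma v_0\le4$, so that
\[
\|\Pi(\Sigma-I_n)\Pi\|_F^2=\|M(\Sigma-I_n)M\|_F^2+2\|M\Sigma v_0\|^2+c^2\le10 .
\]
By Lemma \ref{lem:KL}, Lemma \ref{lem:NP} applies to $Q_n=P_{0,\tau_n^2\Pi_0+\Sigma}$ if $\tau_n$ is large enough. Since $Q_n$ is a mixture of null distributions,
\[
\alpha\ge E_{Q_n}\varphi_n=E_{Q_n}\psi_n+o(1)=2\Phi(-z/\sqrt{1+c})+o(1).
\]
The limit of the right-hand side exceeds $\alpha$, a contradiction. $\blacksquare$

\section{Appendix: Proofs for Section \ref{sec:boot}}

\textbf{Proof of Theorem \ref{thm:boot}:} (a) For $\mu\in\mathfrak M_0$ we have $T(\mu+u)=|v'u|/\mathsf S(u)=:T_0(u)$. Under the null, taking the true mean in (\ref{eq:p}) shows that
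\[
p(\Y)\ge\Xi\bigl(\{\xi:T_0(\diag(\xi)\U)\ge T_0(\U)\}\bigr).
\]
The right-hand side is the p-value of a randomization test for a finite group that leaves the law of $\U$ invariant. It is therefore less than or equal to $\alpha$ with probability at most $\alpha$.

(b) The function $\mathsf N$ is a seminorm. We first record three of its properties. Let $w$ be supported on a set $S$ with $|S|\le s$. Then $\Pi_Sw=\Pi_SMw=Mw$ and $\Pi_SAw=Aw$. Hence, for every $y$,
\begin{equation}\label{eq:N1}
|v'w|\le\lambda_s(v)\|Mw\|\le\mathsf N(w),\qquad|w'Ay|\le\|Aw\|L_s(y)\le\mathsf N(w)\mathsf N(y).
\end{equation}
Next, let $x$ have independent centered coordinates with finite variances. Since $|(Ax)_i|\le\|Ae_i\|L_s(x)$,
\begin{equation}\label{eq:N2}
\sum_{i,j}A_{ij}^2\,Ex_i^2\,Ex_j^2=\sum_iEx_i^2\,E(Ax)_i^2\le E\|Ax\|^2\,EL_s^2(x)\le\bigl(E\,\mathsf N^2(x)\bigr)^2 .
\end{equation}

We may assume $s>16$, since (\ref{eq:key}) is trivial otherwise. By conditioning on the absolute values of the errors, it suffices to consider $u=\diag(\xi)a$ with fixed $a$ and $\xi\sim\Xi$. Let $S$, $x$, and $m$ be as in Lemma \ref{lem:smallball}. Then $w=u-x$ is $s$-sparse. Put $\theta^2=\sum_{i\notin S}v_i^2a_i^2$. Because the pair is conservative, $\theta^2\le E\,x'Ax$. Consider the events
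\begin{align*}
F_1&=\{m\le24s\,\mathsf N(u)\},& F_2&=\{\mathsf N(x)\le\sqrt s\,m\},\\
F_3&=\{\theta^2\le x'Ax+sm^2\},& F_4&=\{|v'x|\le c\theta+sm\}.
\end{align*}
For $i\notin S$ we have $a_ie_i=E\,\xi_ix$. So (\ref{eq:N1}) and Jensen's inequality give
\begin{equation}\label{eq:small}
|v_ia_i|\le\mathsf N(a_ie_i)\le m\qquad(i\notin S).
\end{equation}
By (LO) and (\ref{eq:N2}),
\[
E\,\mathsf N^2(x)\le2m^2,\qquad\Var(x'Ax)=2\sum_{i\ne j}A_{ij}^2\,Ex_i^2\,Ex_j^2\le8m^4 .
\]
If $m=0$, all four events therefore have probability one.

Let $m>0$. By Lemma \ref{lem:smallball}, $F_1$ fails with probability at most $s^{-1/2}$. By Markov's and Chebyshev's inequalities, $F_2$ and $F_3$ fail with probabilities at most $2/s$ and $8/s^2$. If $\theta^2<sm^2$, Chebyshev's inequality shows that $F_4$ fails with probability at most $1/s$. If $\theta^2\ge sm^2$, then (\ref{eq:small}) gives $\sum_{i\notin S}|v_ia_i|^3/\theta^3\le s^{-1/2}$. The Berry--Esseen inequality, which holds with constant one, then shows that $F_4$ fails with probability at most $2\Phi(-c)+2s^{-1/2}$. As $s>16$, the four failure probabilities add up to at most $2\Phi(-c)+4s^{-1/2}$.

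Suppose all four events occur, and put $D=\mathsf N(u)+\mathsf N(x)$. Then $\mathsf N(w)\le D$ and $\mathsf N(u+x)\le D$. By (\ref{eq:N1}),
\[
|v'w|\le D,\qquad|u'Au-x'Ax|=|w'A(u+x)|\le D^2 .
\]
Now $F_3$ gives $\theta\le\sqrt{(u'Au)_+}+D+\sqrt s\,m$, and $F_4$ gives
\[
|v'u|\le c\sqrt{(u'Au)_+}+(1+c)D+c\sqrt s\,m+sm .
\]
From $F_1$, $F_2$, and $s>16$ we obtain $sm\le24s^2\mathsf N(u)$, $\sqrt s\,m\le6s^2\mathsf N(u)$, and $D\le7s^2\mathsf N(u)$. The last three terms in the display thus add up to at most $(31+13c)s^2\mathsf N(u)$. This proves (\ref{eq:key}).

(c) By (\ref{eq:cond}) and a diagonal argument, $s$ can diverge so slowly that
\begin{equation}\label{eq:slow}
s^{7/2}\Bigl(\lambda_s(v)\sqrt{\log n}+(\|A\|_F^2\log n)^{1/4}\Bigr)=o\bigl(\sqrt{\tr A}\bigr).
\end{equation}
For large $n$ define $c_n$ by $2\Phi(-c_n)=\alpha-4s^{-1/2}$. Then $c_n\to z>0$, and eventually $c_ns^3\ge31(1+c_n)s^2$. For such $n$, Part (b) shows that
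\[
\Xi\bigl(\{\xi:T_0(\diag(\xi)a)>c_n\}\bigr)\le\alpha\qquad\text{for every }a\in\RR^n .
\]
Apply this to $a=y-\mu$ for every $\mu\in\mathfrak M_0$. It follows that $T(y)>c_n$ implies $p(y)\le\alpha$. Since $r$ is arbitrary, this is the asserted inclusion.

By Lemma \ref{lem:regular}, $\mathsf N(\U)=O_P(\sigma(\kappa\sqrt{s\log n}+\|A\|_F/\kappa))$. With our choice of $\kappa$, (\ref{eq:slow}) gives $s^3\mathsf N(\U)=o_P(\sigma\sqrt{\tr A})$. The same lemma gives $\tr(A\Sigma)\ge\sigma^2\tr A$ and $\U'A\U/\tr(A\Sigma)\to1$ in probability. Since $\mathsf S(\Y)=\mathsf S(\U)$, the last claim follows. $\blacksquare$

\medskip\noindent\textbf{Proof of Proposition \ref{prop:sparse}:} Suppose $\lambda_s(v_0)>c>0$ along a subsequence, and fix $t>0$. There are $s$-sparse vectors $w$ with $v_0'w=t$ and $\|Mw\|\le t/c$. Let $Q_n$ be the translate by $w$ of the measure $P_n$ in Lemma \ref{lem:NP}. Then
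\[
2\KL(Q_n,P_n)=t^2+\|Mw\|^2+\|\Pi_0w\|^2/(1+\tau_n^2),
\]
which is bounded if $\tau_n$ is large enough. Hence $E_{Q_n}\varphi_n\to\pi(t)$.

Now let $\U=g+\diag(\xi)w$, with independent $g\sim N(0,I_n)$ and $\xi\sim\Xi$. These errors are independent and symmetric, and $\diag(\xi)w=w$ with probability at least $2^{-s}$. Averaging the validity requirement over null means drawn from $N(0,\tau_n^2\Pi_0)$ gives $\alpha\ge2^{-s}E_{Q_n}\varphi_n$. Thus $\alpha\ge2^{-s}\pi(t)$ for every $t>0$, which contradicts $\alpha<2^{-s}$. $\blacksquare$

\section{Appendix: Proofs for Section \ref{sec:special}}

Let $M\circ M$ be the matrix with entries $m_{ij}^2$. For $c\in\RR^n$, the matrix $A=M\diag(c)M$ has diagonal $(M\circ M)c$ and satisfies $\|A\|_F^2=c'(M\circ M)c$. If $M\circ M$ is nonsingular, we can choose $c$ so that $A_{ii}=v_{0i}^2$ for all $i$. This gives a conservative pair $(v_0,A)$ with
\begin{equation}\label{eq:had}
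\tr A=V_0,\qquad\|A\|_F^2\le\sum_iv_{0i}^4\Big/\lambda_{\min}(M\circ M),
\end{equation}
where $\lambda_{\min}$ denotes the smallest eigenvalue. Furthermore, writing $M_{SS}$ for a principal submatrix of $M$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:lam}
\lambda_s(v)^2\le s\max_iv_i^2\Big/\min_{1\le|S|\le s}\lambda_{\min}(M_{SS}).
\end{equation}

\noindent\textbf{Proof of Theorem \ref{thm:lev}:} (a) We have
\[
m_{ii}^2-\sum_{j\ne i}m_{ij}^2=m_{ii}(2m_{ii}-1)\ge(1-h^*)(1-2h^*).
\]
By Gershgorin's theorem, the right-hand side is a lower bound for $\lambda_{\min}(M\circ M)$. Now use (\ref{eq:had}) and $\sum_iv_{0i}^4\le\nu V_0^2$.

(b) Take $c_i=v_{0i}^2/m_{ii}^2$ and $A=M\diag(c)M$. Then $A_{ii}\ge v_{0i}^2$ and
\[
\tr A=\sum_iv_{0i}^2/m_{ii}\le V_0/(1-h^*),\qquad\|A\|_F\le\|c\|\le V_0\sqrt\nu/(1-h^*)^2 .
\]

(c) Let $n=2J$ with $J\ge2$. Let the first $J$ observations have means $\mu_1+\sqrt h\,\eta_j$ and the last $J$ have means $\mu_2-\sqrt{1-h}\,\eta_j$, where $\sum_j\eta_j=0$. The parameter of interest is $\mu_1$. Then $v_0'y$ is the average of the first $J$ observations, so $\nu=1/J$. Moreover,
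\[
\spn(X)^\perp=\Bigl\{\bigl(\sqrt{1-h}\,w',\sqrt h\,w'\bigr)':w\in\RR^J,\ \textstyle\sum_jw_j=0\Bigr\},
\]
so $h^*=1-(1-h)(1-1/J)\to h$.

Let $\Sigma$ have diagonal entries $1/(1-h)$ in the first group and $0$ in the second. Then $x'\Sigma x=\|x\|^2$ on $\spn(X)^\perp$, that is, $M\Sigma M=M$. Also $\Sigma v_0=v_0/(1-h)$ is orthogonal to $\spn(X)^\perp$, and hence $\min_{v\in\mathcal V}v'\Sigma v=V_0/(1-h)$. Lemma \ref{lem:dual}(b) and Part (b) give the claim.

(d) The first condition in (\ref{eq:cond}) follows from (\ref{eq:had}) as in Part (a). The second follows from (\ref{eq:lam}) and $\lambda_{\min}(M_{SS})\ge1-h^*-s\max_{i\ne j}|h_{ij}|$. For the last claim, note that $\nu\le h^*$ and $|h_{ij}|\le h^*$. $\blacksquare$

\medskip\noindent\textbf{Proof of Theorem \ref{thm:random}:} All quantities in the theorem depend only on the pair $(M,v_0/\|v_0\|)$. Its distribution is invariant under the orthogonal group, which acts transitively on such pairs. We may therefore assume
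\[
V_0=1,\qquad M=G(G'G)^{-1}G',\qquad v_0=H\zeta/\|H\zeta\|,
\]
where the $n\times d$ matrix $G$ and the vector $\zeta\in\RR^n$ are independent with independent standard normal entries. Let $g_i'$ be the rows of $G$ and put $w_i=g_i/\|g_i\|$. We abbreviate ``with probability tending to one'' by w.h.p.

We use the following standard Gaussian estimates. W.h.p.\ $\|G\|^2\le9n$, and then $M\ge GG'/(9n)$. If $d=o(n)$, then $\lambda_{\min}(G'G)\ge n/2$ w.h.p., and $\|H\zeta\|^2/n\to1$ and $\|v_0-\zeta/\sqrt n\|\to0$ in probability. If $d/\log n\to\infty$, then $\max_i|\|g_i\|^2/d-1|$ and $\max_{i\ne j}|g_i'g_j|/d$ tend to zero in probability. In that case (\ref{eq:lam}) and Gershgorin's theorem show that, for fixed $s$ and w.h.p.,
\begin{equation}\label{eq:lamrandom}
\lambda_s(v)^2\le18s\,(n/d)\max_iv_i^2\qquad\text{for every }v .
\end{equation}

(a) Let $\Theta$ be the matrix with entries $(w_i'w_j)^2$, so that $E\Theta\ge(1-1/d)I_n$. The concentration lemma in Section 2.2 of \cite{BMMP} states that, for an absolute constant $C$ and w.h.p.,
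\[
\|\Theta-E\Theta\|\le C\bigl(1/d+\sqrt n/d+n/d^2\bigr).
\]
Hence $\lambda_{\min}(\Theta)\ge1/2$ w.h.p. Since $MG=G$, we have w.h.p.\ for all $c\in\RR^n$
\[
c'(M\circ M)c\ge\frac{\|G'\diag(c)G\|_F^2}{\|G\|^4}=\frac{\sum_{i,j}c_ic_j\|g_i\|^2\|g_j\|^2\Theta_{ij}}{\|G\|^4}\ge\frac{d^2\|c\|^2}{648\,n^2}.
\]
The vector $v_0$ is uniform on the unit sphere, so $E\sum_iv_{0i}^4=3/(n+2)$. The pair in (\ref{eq:had}) thus has $\tr A=1$ and $\|A\|_F=O_P(\sqrt n/d)$.

(b) Let $(v,A)$ attain $V(1)$ and put $\rho=V(1)-1$. Each of $\|A\|_F$, $\|v-v_0\|^2$, and $\sum_i(A_{ii}-v_i^2)$ is at most $\rho$. Consequently
\[
\sum_i|A_{ii}-v_{0i}^2|\le\rho+\|v-v_0\|\,\|v+v_0\|\le2\rho+2\sqrt\rho .
\]
Let $\Delta$ be diagonal, with $\Delta_{ii}=1$ if $\zeta_i^2$ exceeds the median of $\chi^2_1$ and $\Delta_{ii}=-1$ otherwise. Since $\tr(A\Delta)=\tr(A\,M\Delta M)$,
\[
v_0'\Delta v_0\le\rho\|M\Delta M\|_F+2\rho+2\sqrt\rho .
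\]
The left-hand side converges in probability to $E\,\Delta_{11}\zeta_1^2>0$. The $\Delta_{ii}$ are independent uniform signs, independent of $M$, and $m_{ii}$ has a beta distribution with parameters $d/2$ and $k/2$. Therefore
\[
E\|M\Delta M\|_F^2=E\sum_im_{ii}^2=d(d+2)/(n+2)=O(1).
\]
It follows that $1/\rho=O_P(1)$.

(c) Put $t=2(1-2\gamma)\log n$ and fix $\varepsilon\in(0,1)$. Note that $\mathcal V=\{(\zeta+Gb)/\|H\zeta\|:b\in\RR^d\}$.

For the lower bound let $\mathcal I=\{i:\zeta_i^2>(1-\varepsilon)t\}$. Its cardinality is binomial with mean $n^{2\gamma+\varepsilon(1-2\gamma)+o(1)}$, so $d^2/|\mathcal I|\to0$ in probability. Let $\Sigma$ be diagonal with entries $n/|\mathcal I|$ on $\mathcal I$ and $0$ elsewhere. Since $\tr(\Sigma-I_n)=0$,
\[
G'(\Sigma-I_n)G=\sum_i(\Sigma_{ii}-1)(g_ig_i'-I_d).
\]
Given $\zeta$, the expected squared Frobenius norm of this matrix is at most $d(d+1)n^2/|\mathcal I|$. As $\lambda_{\min}(G'G)\ge n/2$ w.h.p., we obtain $\|M(\Sigma-I_n)M\|_F=o_P(1)$. So $\Sigma\in\mathfrak K(\omega)$ w.h.p.

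Let the subscript $\mathcal I$ denote restriction to the rows in $\mathcal I$. Given $\zeta$, the column space of $G_{\mathcal I}$ is a uniformly distributed $d$-dimensional subspace. The projection of $\zeta_{\mathcal I}$ onto it has expected squared norm $\|\zeta_{\mathcal I}\|^2d/|\mathcal I|$. By Lemma \ref{lem:dual}(b), w.h.p.
\[
V(\omega)\ge\frac{n}{|\mathcal I|\,\|H\zeta\|^2}\min_b\|\zeta_{\mathcal I}+G_{\mathcal I}b\|^2\ge(1-\varepsilon-o_P(1))\,t .
\]

For the upper bound let $t'=(1+\varepsilon)t$ and $c_i=(\zeta_i^2-t')_+$. Then $E\|c\|^2=n^{2\gamma-\varepsilon(1-2\gamma)+o(1)}$. So $\|c\|/d=O_P(n^{-a})$ for some $a>0$. Put
\[
v=\frac{\zeta}{\|H\zeta\|},\qquad B=t'I_d+\sum_jc_j\Bigl(w_jw_j'-\frac1dI_d\Bigr),\qquad A=\frac{1+\varepsilon}{nd}\,GBG' .
\]
Then $v\in\mathcal V$, $AX=0$, and
\[
w_i'Bw_i=t'+(1-1/d)c_i+\sum_{j\ne i}c_j\bigl((w_i'w_j)^2-1/d\bigr).
\]
Given $\zeta$ and $w_i$, the terms of the last sum are independent and centered, with sub-exponential norms $O(c_j/d)$. By Bernstein's inequality and a union bound, the sum is $O_P(\|c\|\log n/d)=o_P(1)$ uniformly in $i$. Hence, uniformly in $i$,
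\[
A_{ii}=(1+\varepsilon+o_P(1))(t'+c_i)/n .
\]
Since $t'+c_i\ge\zeta_i^2$, the pair $(v,A)$ is conservative w.h.p. Since $\sum_ic_i/n\le\|c\|/\sqrt n=o_P(1)$, we have $\tr A=((1+\varepsilon)^2+o_P(1))t$.

The summands in $B$ are independent and centered given $\zeta$, so $\|B\|_F=O_P(t\sqrt d+\|c\|)$. W.h.p.\ $\|A\|_F\le18\|B\|_F/d$, and therefore $\|A\|_F=O_P(n^{-a'})$ for some $a'>0$. Thus $V(\omega)\le((1+\varepsilon)^2+o_P(1))t$. As $\varepsilon$ was arbitrary, Part (c) follows.

(d) Use the pair from Part (a), or the pair from Part (c) with $\varepsilon\to0$ sufficiently slowly. On the events of vanishing probability where it is undefined or not conservative, replace it by any conservative pair. The bounds obtained above give $\tr A/V(1)\to1$ and the first condition in (\ref{eq:cond}). In both cases $\max_iv_i^2=O_P(\log n/n)$. So (\ref{eq:lamrandom}) gives $\lambda_s(v)^2\log n=O_P((\log n)^2/d)=o_P(1)$, which implies the second condition because $\tr A\ge1$. $\blacksquare$

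\end{document}
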